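\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=1.5in, right=1.5in, top=1.2in, bottom=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{A short proof of the covering theorem for monochromatic $d$-dominating digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a {\em $d$-dominating} digraph, any $d$ or fewer vertices share an out-neighbor.
DeBiasio and Gy\'arf\'as proved that $2(d+d^2+\dots+d^d)$ monochromatic $d$-dominating
subgraphs suffice to cover the vertices of any $2$-edge-colored complete digraph with
loops, finite or infinite, and that eight suffice when $d=2$. We simplify their argument
to one short induction, which treats all $d\ge 2$ alike. It gives the bound
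$2(d+d^2+\dots+d^{d-1})+2d^{d-1}$, which equals eight for $d=2$ and is smaller than theirs
by a factor of about $d/2$ for large $d$.
\end{abstract}

\section{Introduction}

Digraphs in this note may be infinite and may have loops. The {\em complete digraph} on
$V$ has edge set $V\times V$, and a {\em $2$-coloring} makes each of its edges red or blue.
A set $S$ {\em dominates} a vertex $w$ if $(v,w)$ is an edge for every $v\in S$; when
$w\in S$, this requires a loop at $w$. A digraph is {\em $d$-dominating} if each nonempty
set of at most $d$ of its vertices dominates one of its vertices. A family of subgraphs
{\em covers} a digraph if every vertex lies in one of them.

While studying an infinite version of the Burr--Erd\H{o}s conjecture on degenerate graphs,
Corsten, DeBiasio and McKenney asked the following in the preprint version of \cite{CDM}
(see \cite[Problem 1.1]{DG}).

\begin{problem}\label{prob}
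Do four monochromatic $2$-dominating subgraphs, or at least a bounded number of them,
always suffice to cover a $2$-colored complete digraph?
\end{problem}

DeBiasio and Gy\'arf\'as \cite[Theorem 1.2]{DG} found a bound for every $d$. Write $f(d)$
for the least number of monochromatic $d$-dominating subgraphs that always suffices. They
proved
\begin{equation}\label{old}
f(2)\le 8 \quad\text{and}\quad f(d)\le 2\sum_{i=1}^{d}d^i \ \text{ for all } d\ge 2.
\end{equation}
They also gave examples showing that $f(d)\ge 2d$ and that no bound exists for three
colors. We know of no other proof of \eqref{old}. Our aim is to give a simpler proof of the
following statement, which contains both parts of \eqref{old}.

\begin{theorem}\label{main}
For every integer $d\ge 2$, every $2$-colored complete digraph can be covered by at most
$2\bigl(d^{d-1}+\sum_{i=1}^{d-1}d^i\bigr)$ monochromatic $d$-dominating subgraphs.
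\end{theorem}

For $d=2,3,4$ this gives $8$, $42$, $296$, where \eqref{old} gives $8$, $78$, $680$. The
whole proof is in Section \ref{proof} and uses no outside result. Section \ref{ramsey},
which is not needed for the proof, shows that the method cannot give a subexponential
bound.

\subsection{Relation to the earlier proof}

The proof in \cite{DG} works with an auxiliary graph on the vertices with red loops, whose
edges are the pairs that are blue in both directions. It introduces a covering function
$f(\omega,d)$ depending on the clique number $\omega$ of this graph. There is a recursion
for $\omega\le d$, a separate estimate for $d=2$, and a second lemma for $\omega\ge d+1$.

We keep two ideas from that proof. One is to split the vertices according to a set with no
common red out-neighbor \cite[Lemma 2.1]{DG}. The other is to cover by one blue subgraph
whatever a few red in-neighborhoods miss \cite[Lemma 2.2]{DG}.

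What we change is the statement proved by induction. We look for any small blue
$k$-dominating set in place of a clique, and we induct on $k$. The auxiliary graph, its
clique number and the function $f(\omega,d)$ are then not needed. The base case asks only
for a blue cycle; this removes the separate estimate for $d=2$ and improves the bound for
all larger $d$. Finally, the second lemma and its case analysis reduce to the same one-line
observation that makes red in-neighborhoods $d$-dominating.

\section{Small blue sets, proof of Theorem \ref{main}}\label{proof}

Fix $d\ge 2$ and a $2$-colored complete digraph on $V$. Call $X\subseteq V$ {\em blue
$k$-dominating} if every $S\subseteq X$ with $|S|\le k$ dominates some vertex of $X$ in
blue. We allow $S=\emptyset$, so such an $X$ is nonempty. Define {\em red $k$-dominating}
in the same way. In either color,
\begin{equation}\label{grow}
\text{if $X$ is $k$-dominating and $Y$ dominates each $x\in X$, then $X\cup Y$ is $k$-dominating,}
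\end{equation}
since a vertex of $X$ dominated by $S\cap X$ is dominated by all of $S\subseteq X\cup Y$.
In particular, if $x$ has a red loop, then taking $X=\{x\}$ shows that
$$W_x=\{v\in V: (v,x)\text{ is red}\}$$
is red $d$-dominating.

Let $m_1=1$ and $m_k=d(m_{k-1}+1)$. Then $m_k=d^{k-1}+\sum_{i=1}^{k-1}d^i$, so the bound in
Theorem \ref{main} is $2m_d$.

\begin{lemma}\label{lem}
Let $k\ge 1$ and let $T$ be a set of vertices with red loops. If $T$ contains no blue
$k$-dominating set with fewer than $d+k$ vertices, then $T$ can be covered by at most $m_k$
red $d$-dominating sets.
\end{lemma}

\begin{proof}
We use induction on $k$. We may assume that $T$ is nonempty and not red $d$-dominating. So
there is $U\subseteq T$ with $1\le |U|\le d$ such that every vertex of $T$ receives a blue
edge from $U$. Following blue edges backwards inside $U$ we find a blue directed cycle,
whose vertex set is blue $1$-dominating. Hence $k\ge 2$.

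For $u\in U$ let $T_u=\{v\in T: (u,v)\text{ and }(v,u)\text{ are blue}\}$. By the choice
of $U$,
$$T\subseteq\bigcup_{u\in U}(W_u\cup T_u).$$
If $X\subseteq T_u$ is blue $(k-1)$-dominating, then $X\cup\{u\}$ is blue $k$-dominating.
Indeed, a subset $S$ of size at most $k$ dominates $u$ if $u\notin S$, and otherwise it
dominates any vertex of $X$ that $S\setminus\{u\}$ does. Thus each $T_u$ satisfies the
hypothesis for $k-1$, and $T$ is covered by at most $d(1+m_{k-1})=m_k$ red $d$-dominating
sets.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem \ref{main}]
Let $R$ and $B$ be the sets of vertices with red and blue loops. We are done if each can be
covered by at most $m_d$ monochromatic $d$-dominating sets, so by symmetry suppose that $R$
cannot. By Lemma \ref{lem} there is a blue $d$-dominating set $X\subseteq R$ with $|X|<2d$.
All edges from $Y=V\setminus\bigcup_{x\in X}W_x$ to $X$ are blue, so $X\cup Y$ is blue
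$d$-dominating by \eqref{grow}. This set and the sets $W_x$ with $x\in X$ cover $V$, and
there are at most $2d\le 2m_d$ of them.
\end{proof}

\section{Ramsey graphs}\label{ramsey}

Any better bound in the case $k=d$ of Lemma \ref{lem} could be used in the proof above, so
one may ask whether a polynomial in $d$ would do. The following example shows that it would
not. It uses the theorem of Erd\H{o}s \cite{E47} that for every $s\ge 3$ some graph on
$\lfloor 2^{s/2}\rfloor$ vertices has neither a clique nor an independent set of size $s$.
The idea of completing a fixed structure by random orientations comes from an example of
Bukh (see \cite[Example 3.3]{DG}), and the probability estimate goes back to \cite{E63}.

\begin{example}\label{ex}
Let $s\ge 3$ and $d\ge 9s$ be integers, and let $t=\lfloor 2^{s/2}\rfloor$. There is a
finite $2$-colored complete digraph with all loops red which has no blue $d$-dominating set
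with fewer than $2d$ vertices, and which cannot be covered by fewer than $t$ red
$d$-dominating sets.
\end{example}

\begin{proof}
Let $F$ be a graph on $\{1,\dots,t\}$ given by the theorem of Erd\H{o}s. Take disjoint
linearly ordered sets $P_1,\dots,P_t$ of size $n$. Inside $P_i$, color $(x,y)$ red if
$x\le y$ and blue otherwise. If $ij\in E(F)$, color all edges between $P_i$ and $P_j$ blue.
For each remaining pair of vertices, color one direction red and the other blue, uniformly
and independently at random. No two distinct vertices are joined in red in both directions,
and no $s$ vertices are pairwise joined in blue in both directions.

First let $X$ be a set of fewer than $2d$ vertices. As long as some remaining vertex of $X$
sends red edges to two other remaining vertices of $X$, put it in a set $S$ and discard all
three. This happens fewer than $2d/3$ times. In the set $X'$ that is left, each vertex
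sends a red edge to at most one other. The graph on $X'$ formed by the pairs carrying a red
edge is therefore $2$-degenerate, and so $3$-colorable. Each color class has fewer than $s$
vertices, so $|X'|<3s\le d/3$. Now $|S\cup X'|\le d$, and every vertex of $X$ receives a
red edge (possibly a loop) from $S\cup X'$. Hence $X$ is not blue $d$-dominating.

Next let $Y$ be red $d$-dominating. Let $I$ be a maximal independent set in the subgraph of
$F$ induced by $\{i:Y\cap P_i\ne\emptyset\}$, and let $Z=\{\max(Y\cap P_i):i\in I\}$, so
that $|Z|<s\le d$. If $Z$ dominates $w\in Y\cap P_j$ in red, then $j$ has no neighbor in
$I$; thus $j\in I$, and then $w\in Z$. Two such vertices $w$ would be joined in red in both
directions, so there is exactly one. For every $y\in Y$ the set $Z\cup\{y\}$ must dominate
this $w$ in red, and so $Y\subseteq W_w$.

It remains to choose the coloring so that no $t-1$ of the sets $W_w$ form a cover. A set
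$A$ of $t-1$ vertices misses some $P_i$. Each vertex of this $P_i$, independently, sends
only blue edges to $A$ with probability at least $2^{-t}$. So the probability that
$\{W_w:w\in A\}$ is a cover for some $A$ is at most $(tn)^t(1-2^{-t})^n$, which is less
than $1$ for large $n$.
\end{proof}

Example \ref{ex} gives no lower bound on $f(d)$, because it does not rule out large blue
$d$-dominating sets. We do not know whether $f(d)$ is bounded by a polynomial, or whether
four subgraphs suffice in Problem \ref{prob}.

\end{document}
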